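\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}

\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\dist}{dist}
\newcommand{\At}{\mathcal{A}}

\title{Vertex-stabilisers of vertex-transitive expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a vertex-transitive group of automorphisms of a finite connected graph with valency $d$ and Cheeger constant $h$. We prove that, modulo a normal subgroup of $G$ whose orbits have size bounded in terms of $d$ and $h$, a vertex-stabiliser has at most $d(d-1)/h$ nonabelian composition factors. No assumption is made on the local action. As a corollary, in a family of vertex-quasiprimitive expanders, or of vertex-transitive expanders of large girth, the vertex-stabilisers have soluble normal subgroups of bounded index.
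\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a connected graph can fix a very large ball without being trivial. For this reason the valency of a vertex-transitive graph says little about the size of its vertex-stabilisers. The familiar graphs with small valency and large stabilisers either have small sets of interchangeable vertices or, like those of Praeger and Xu~\cite{PX}, are spread along a long cycle. The second feature is impossible in an expander. This leads to the problem studied here: what do the vertex-stabilisers of a vertex-transitive expander look like, once the first feature has been factored out?

All graphs in this paper are finite, simple and undirected, and all groups are finite except in Theorem~\ref{thm:T} and Example~\ref{ex:affine}. A graph $\Gamma$ is \emph{$G$-vertex-transitive} if $G\le\Aut(\Gamma)$ is transitive on its vertex-set $V$. The \emph{Cheeger constant} of $\Gamma$ is
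\[h(\Gamma):=\min\left\{\frac{|\partial S|}{|S|}\;\middle|\; S\subseteq V,\ 0<|S|\le\frac{|V|}{2}\right\},\]
where $\partial S$ is the set of edges with exactly one end in $S$. A \emph{family of expanders} is a family of graphs with bounded valency, unbounded order and Cheeger constant bounded away from $0$.

The classical restrictions on a vertex-stabiliser $G_v$ come from some form of primitivity. If $G$ is primitive on $V$, then $G_v$ has a normal $p$-subgroup whose index is bounded in terms of the valency~\cite{Thompson}, and in fact $|G_v|$ is bounded~\cite{CPSS}. If $G_v$ is primitive, or just semiprimitive, on the neighbours of $v$, then the pointwise stabiliser of the ball of radius $2$ is a $p$-group. This is the Thompson--Wielandt theorem (see~\cite{vanBon,Spiga}). On the other hand, every transitive local action that is not semiprimitive occurs with arbitrarily large stabilisers~\cite{PSV}. Growth in groups was brought into the subject in~\cite{PPSS}, under hypotheses on both the local action and the composition factors of $G$.

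Our main result replaces primitivity by expansion. We write $G_v^{[r]}$ for the pointwise stabiliser of the ball of radius $r$ about $v$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected $G$-vertex-transitive graph of valency $d\ge2$, let $v$ be a vertex of $\Gamma$ and let
\[m:=\left\lfloor\frac{d(d-1)}{h(\Gamma)}\right\rfloor.\]
Then $G$ has a normal subgroup $N$ such that
\begin{itemize}
\item[\rm(i)] two vertices in the same $N$-orbit are at distance at most $2m^2$;
\item[\rm(ii)] $G_v/N_v$ has at most $m$ nonabelian composition factors, counted with multiplicity;
\item[\rm(iii)] $G_v^{[m+1]}N/N$ is soluble;
\item[\rm(iv)] $N=1$ if $G_v$ contains no nontrivial subnormal subgroup of $G$;
\item[\rm(v)] $N=1$ if the girth of $\Gamma$ is greater than $4m+2$.
\end{itemize}
\end{theorem}

In particular, the stabilisers in a family of vertex-quasiprimitive expanders have soluble normal subgroups of bounded index (Corollary~\ref{cor:quasi}). Examples show that the bound in (ii) has the right order of magnitude in $h(\Gamma)$ under the hypothesis of (iv), that $N$ cannot be omitted in general, and that `soluble' cannot be replaced by `of bounded order' in (iii).

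The proof combines two old ideas. The first is Wielandt's description of the nonabelian composition factors of a group by certain subnormal subgroups~\cite{W39}. The second is the summation over cuts that shows that expanders embed badly in $\ell^1$ (see~\cite{LLR,HLW}). Composition factors of commensurable groups have recently been compared by Shepherd~\cite{Shepherd} and Le Boudec~\cite{LeBoudec} in their work on tree lattices. They count the factors of each isomorphism type, whereas we follow each individual factor through the graph.

We should be clear about the scope of the result. We do not know of a place where the problem above has been posed in print, and Theorem~\ref{thm:main} does not resolve a named conjecture. It settles the insoluble part of the problem. It says nothing about the soluble part, and we have not been able to answer the following question.

\begin{question}
Does Theorem~\ref{thm:main}{\rm(i)} and {\rm(iii)} remain true with `nilpotent' in place of `soluble', if $m$ is replaced by a suitable function of $d$ and $h(\Gamma)$?
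\end{question}

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:atoms} gives a self-contained account of Wielandt's subgroups, which we call atoms. Section~\ref{sec:motivation} explains the argument informally. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and its corollaries, and we finish with the three examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups}

Groups act on the right, and $x^g:=g^{-1}xg$.

\begin{notation}
For a group $X$, we denote by $c(X)$ the number of nonabelian factors in a composition series of $X$.
\end{notation}

Thus $X$ is soluble if and only if $c(X)=0$, and $c(X)=c(K)+c(X/K)$ whenever $K\trianglelefteq X$.

\begin{lemma}\label{lem:perm}
If $L\le\Sym(d)$, then $c(L)\le(d-1)/2$.
\end{lemma}

\begin{proof}
A nonabelian simple group has even order~\cite{FT}, and a group of twice odd order has a subgroup of index $2$. Hence $4^{c(L)}$ divides $|L|$. The largest power of $2$ dividing $d!$ is at most $2^{d-1}$.
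\end{proof}

The next two results of Wielandt are needed only for Theorem~\ref{thm:main}(iv) and Corollary~\ref{cor:quasi}.

\begin{theorem}[{\cite{W74}}]\label{thm:criterion}
Let $A\le G$. If $A$ is subnormal in $\langle A,A^g\rangle$ for every $g\in G$, then $A$ is subnormal in $G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.6]{Isaacs}}]\label{thm:minimal}
A minimal normal subgroup of a group normalises every subnormal subgroup of that group.
\end{theorem}

\subsection{Coset graphs and expansion}

The material in this subsection is used only in the examples.

Let $X$ be a core-free subgroup of $G$ and let $\Sigma$ be an inverse-closed generating set of $G$ with $\Sigma\cap X=\emptyset$. The \emph{coset graph} $\Cos(G,X,\Sigma)$ has the right cosets of $X$ as vertices, with $Xg$ adjacent to $Xg'$ if and only if $g'g^{-1}\in X\Sigma X$. It is connected and $G$-vertex-transitive, and $X$ is a vertex-stabiliser. Each double coset $XsX\subseteq X\Sigma X$ contributes $|X:X\cap X^s|$ to the valency. The graph $\Cos(G,1,\Sigma)$ is a Cayley graph of $G$.

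\begin{lemma}\label{lem:coset}
We have $h(\Cos(G,X,\Sigma))\ge h(\Cos(G,1,\Sigma))/|\Sigma|$.
\end{lemma}

\begin{proof}
Let $S$ consist of at most half of the cosets of $X$ and let $\tilde S\subseteq G$ be their union, so that $|\tilde S|=|X||S|\le|G|/2$. Every edge of $\partial\tilde S$ projects to an edge of $\partial S$. Each edge of $\partial S$ arises in this way at most $|X||\Sigma|$ times. Hence $|\partial S|/|S|\ge|\partial\tilde S|/(|\Sigma||\tilde S|)$.
\end{proof}

\begin{theorem}[{see \cite{BS}}]\label{thm:diameter}
A connected vertex-transitive graph of diameter $D\ge1$ has Cheeger constant at least $1/(2D)$.
\end{theorem}

For an associative ring $R$ with $1$, let $\EL_n(R)$ be the group generated by the elementary matrices $e_{ij}(r)$, where $i\ne j$ and $r\in R$.

\begin{theorem}\label{thm:T}
If $R$ is a finitely generated associative ring with $1$, then $R^3\rtimes\EL_3(R)$ has Kazhdan's property {\rm(T)}.
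\end{theorem}

\begin{proof}
The group $\EL_3(R)$ has property (T) by~\cite{EJ}. The pair $(R^2\rtimes\EL_2(R),R^2)$ has relative property (T) by~\cite{Kassabov}. Since $R^3$ is the sum of two coordinate planes, the pair $(R^3\rtimes\EL_3(R),R^3)$ has relative property (T), and the result follows.
\end{proof}

We also use the standard fact that the Cayley graphs of the nontrivial finite quotients of a group with property (T), taken with respect to a fixed finite generating set, have Cheeger constant bounded away from $0$ (see~\cite{HLW}).

\section{Atoms}\label{sec:atoms}

The results of this section go back to Wielandt~\cite{W39}. The proofs are short, so we include them.

\begin{definition}
An \emph{atom} of a group $X$ is a nontrivial perfect subnormal subgroup of $X$ that has exactly one maximal normal subgroup. We denote the set of atoms of $X$ by $\At(X)$.
\end{definition}

\begin{example}
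The group $\operatorname{A}_5\wr\operatorname{A}_5=\operatorname{A}_5^5\rtimes\operatorname{A}_5$ has six atoms: the five direct factors of the base group, and the group itself.
\end{example}

If $K\trianglelefteq X$, then a subgroup of $K$ is subnormal in $K$ if and only if it is subnormal in $X$. Hence
\begin{equation}\label{eq:restrict}
\At(K)=\{A\in\At(X)\mid A\le K\}.
\end{equation}

\begin{lemma}\label{lem:supplement}
Let $K\trianglelefteq B$ with $B/K$ perfect. There exists $D\trianglelefteq B$ such that $DK=B$ and $D$ is contained in every subnormal subgroup $A$ of $B$ with $AK=B$.
\end{lemma}

\begin{proof}
Call $M\le B$ a \emph{supplement} if $MK=B$. If two supplements $M_1$ and $M_2$ normalise each other, then $M_1\cap M_2$ is a supplement, because it contains $[M_1,M_2]$ and $B/K$ is perfect. In particular, there is a smallest normal supplement $D$.

Let $M$ be a supplement that is normal in $D$. The $B$-conjugates of $M$ are supplements that are normal in $D$, so their intersection is a supplement. This intersection is normal in $B$, and therefore $M=D$.

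Now let $A$ be a supplement with $A=A_k\trianglelefteq\cdots\trianglelefteq A_0=B$. Suppose that $D\le A_i$ for some $i<k$. Then $D$ and $A_{i+1}$ normalise each other, so $D\cap A_{i+1}$ is a supplement that is normal in $D$. By the previous paragraph, $D\le A_{i+1}$. By induction, $D\le A$.
\end{proof}

\begin{theorem}\label{thm:count}
If $K\trianglelefteq X$, then $|\At(X)\setminus\At(K)|=c(X/K)$.
\end{theorem}

\begin{proof}
We first show that $A\mapsto AK/K$ is a bijection from $\At(X)\setminus\At(K)$ to $\At(X/K)$. A nontrivial quotient of a perfect group with one maximal normal subgroup has the same two properties, so the map is well defined.

Let $B/K\in\At(X/K)$, let $B_0/K$ be its maximal normal subgroup and let $D$ be as in Lemma~\ref{lem:supplement}. Then $D$ is subnormal in $X$. It is perfect because $[D,D]K=B$. If $M$ is a proper normal subgroup of $D$, then $MK/K$ is a proper normal subgroup of $B/K$, so $M\le D\cap B_0$. As $D\cap B_0\ne D$, it follows that $D$ is an atom of $X$, and $D$ maps to $B/K$.

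Let $A$ be any atom of $X$ with $AK=B$. Then $D\le A$, so $A$ is the product of its normal subgroups $D$ and $A\cap K$. The second of these is proper and $A$ has only one maximal normal subgroup, so $D=A$. Thus the map is a bijection.

A simple group has one atom if it is nonabelian and none otherwise. By the bijection and induction on the order, $|\At(Y)|=c(Y)$ for every group $Y$. Taking $Y=X/K$ gives the result.
\end{proof}

\section{Motivation for main results}\label{sec:motivation}

This section is informal and is not used in the proofs.

Let $u$ and $v$ be adjacent vertices of a $G$-vertex-transitive graph of valency $d$. The groups $G_u$ and $G_v$ are joined by the chain
\[G_u\trianglerighteq G_u^{[1]}\trianglelefteq G_{uv}\trianglerighteq G_v^{[1]}\trianglelefteq G_v,\]
in which every quotient is a permutation group of degree at most $d$. Most composition factors of $G_u$ therefore survive in $G_v$. If we record only their isomorphism types, we learn nothing, since $G_u\cong G_v$. By Theorem~\ref{thm:count}, however, each nonabelian factor is named by a subgroup of $G$, and it makes sense to ask at which vertices that particular subgroup is present.

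In this way every atom determines a set of vertices, and so a cut of the graph. The chain above shows that each edge lies in only a few of these cuts. In an expander every cut is large compared with its smaller side. It follows that each vertex is on the smaller side of only a few cuts.

This bounds the number of atoms of $G_v$ that are present at no more than half of the vertices. There may be many other atoms, as Example~\ref{ex:lex} shows, but only a few of them move any given vertex. They generate the subgroup $N$.

The argument has no counterpart for abelian composition factors. An elementary abelian group has no preferred basis, and so its factors have no names. Example~\ref{ex:affine} shows that this is a real obstruction.

\section{Main results}\label{sec:main}

In Sections~\ref{subsec:cuts} and~\ref{subsec:large}, $\Gamma$ is a connected $G$-vertex-transitive graph of valency $d\ge2$ with vertex-set $V$. We write $n:=|V|$ and $h:=h(\Gamma)$, and $m$ is as in Theorem~\ref{thm:main}.

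\subsection{The cuts defined by atoms}\label{subsec:cuts}

\begin{definition}
For $v\in V$, let $\At_v:=\At(G_v)$, and let $\At:=\bigcup_{v\in V}\At_v$. For $A\in\At$, let
\[S_A:=\{v\in V\mid A\in\At_v\}.\]
We say that $A$ is \emph{small} if $|S_A|\le n/2$ and \emph{large} otherwise.
\end{definition}

Note that $S_A$ is non-empty and that $A$ fixes $S_A$ pointwise. The group $G$ acts on $\At$ by conjugation, and $S_{A^g}=(S_A)^g$. In particular, the following two numbers do not depend on the vertex $v$.

\begin{notation}
Let $s$ be the number of small members of $\At_v$, and let $\ell$ be the number of large members of $\At\setminus\At_v$.
\end{notation}

\begin{lemma}\label{lem:edge}
Let $u$ and $v$ be adjacent vertices.
\begin{itemize}
\item[\rm(i)] If $A\in\At_u$ and $A\le G_u^{[1]}\cap G_v^{[1]}$, then $A\in\At_v$.
\item[\rm(ii)] $|\At_u\setminus\At_v|\le d-1$.
\end{itemize}
\end{lemma}

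\begin{proof}
The group $G_u^{[1]}$ is normal in both $G_u$ and $G_{uv}:=G_u\cap G_v$, and $G_v^{[1]}$ is normal in both $G_v$ and $G_{uv}$. Let $A\in\At_u$. If $A\le G_u^{[1]}$, then \eqref{eq:restrict} gives $A\in\At(G_u^{[1]})\subseteq\At(G_{uv})$. If also $A\le G_v^{[1]}$, then \eqref{eq:restrict} gives $A\in\At(G_v^{[1]})\subseteq\At_v$. This proves (i). It also shows that
\[\At_u\setminus\At_v\subseteq\bigl(\At(G_u)\setminus\At(G_u^{[1]})\bigr)\cup\bigl(\At(G_{uv})\setminus\At(G_v^{[1]})\bigr).\]
By Theorem~\ref{thm:count}, the right-hand side has size at most $c(G_u/G_u^{[1]})+c(G_{uv}/G_v^{[1]})$. These two quotients act faithfully on the neighbours of $u$ and of $v$, respectively, so (ii) follows from Lemma~\ref{lem:perm}.
\end{proof}

\begin{lemma}\label{lem:sum}
We have $s+\ell\le m$.
\end{lemma}

\begin{proof}
Count the triples $(A,u,v)$ such that $u$ and $v$ are adjacent, $u\in S_A$ and $v\notin S_A$. By Lemma~\ref{lem:edge}(ii),
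\[\sum_{A\in\At}|\partial S_A|=\sum_{u\in V}\sum_{v\sim u}|\At_u\setminus\At_v|\le nd(d-1).\]
On the other hand, the definition of $h$ gives
\[\sum_{A\in\At}|\partial S_A|\ge h\sum_{A\text{ small}}|S_A|+h\sum_{A\text{ large}}|V\setminus S_A|=hns+hn\ell.\]
Hence $s+\ell\le d(d-1)/h$, and $s+\ell$ is an integer.
\end{proof}

We next show that no vertex lies deep inside the smaller side of one of these cuts.

\begin{lemma}\label{lem:depth}
Let $v\in V$ and $A\in\At$.
\begin{itemize}
\item[\rm(i)] If $A$ is small, then $\dist(v,V\setminus S_A)\le s$.
\item[\rm(ii)] If $A$ is large, then $\dist(v,S_A)\le\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $V\setminus S_A$ is non-empty. Let $j:=\dist(v,V\setminus S_A)$. For each $i\in\{1,\ldots,j\}$, a shortest path from $v$ to $V\setminus S_A$ contains a vertex $v_i$ at distance exactly $i$ from that set. Choose $g_i\in G$ with $v_i^{g_i}=v$ and let $A_i:=A^{g_i}$. Then $A_i$ is small and $\dist(v,V\setminus S_{A_i})=i$. Thus $A_1,\ldots,A_j$ are distinct small members of $\At_v$, and $j\le s$.

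(ii) Let $j:=\dist(v,S_A)$. In the same way, we obtain conjugates $A_1,\ldots,A_j$ of $A$ with $\dist(v,S_{A_i})=i$. They are distinct large members of $\At\setminus\At_v$, so $j\le\ell$.
\end{proof}

\subsection{Large atoms}\label{subsec:large}

\begin{definition}\label{def:N}
Let $N$ be the subgroup of $G$ generated by the large members of $\At$.
\end{definition}

Conjugates of large atoms are large, so $N\trianglelefteq G$. The rewriting in the next proof is the one used for Dicman's lemma~\cite[14.5.7]{Robinson}.

\begin{lemma}\label{lem:orbits}
If $v\in V$ and $w\in v^N$, then $\dist(v,w)\le2\ell^2$.
\end{lemma}

\begin{proof}
Write $w=v^{g_1\cdots g_k}$, where each $g_i$ lies in a large atom $A_i$ and $k$ is as small as possible. For every $i$, we have
\[g_1\cdots g_i=g_i\,g_1^{g_i}\cdots g_{i-1}^{g_i}.\]
If $A_i\in\At_v$, then $g_i$ fixes $v$ and can be deleted from the right-hand side, which shortens the expression. Hence $A_i\notin\At_v$ for every $i$. For $i<j$, we have
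\[g_i\cdots g_j=(g_ig_j)\,g_{i+1}^{g_j}\cdots g_{j-1}^{g_j}.\]
If $A_i=A_j$, then this also shortens the expression. Hence $A_1,\ldots,A_k$ are distinct large members of $\At\setminus\At_v$, and $k\le\ell$.

By Lemma~\ref{lem:depth}(ii), every vertex is at distance at most $\ell$ from a vertex fixed by $g_i$. Therefore $g_i$ moves every vertex by a distance of at most $2\ell$, and $\dist(v,w)\le2\ell k\le2\ell^2$.
\end{proof}

\begin{lemma}\label{lem:subnormal}
Every large member of $\At$ is subnormal in $G$.
\end{lemma}

\begin{proof}
Let $A$ be large and let $g\in G$. Each of $S_A$ and $S_{A^g}$ has more than $n/2$ elements, so they have a common vertex $w$. Then $\langle A,A^g\rangle\le G_w$ and $A$ is subnormal in $G_w$, so $A$ is subnormal in $\langle A,A^g\rangle$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{lemma}\label{lem:girth}
If $\At$ has a large member, then $\Gamma$ has a cycle of length at most $4\ell+2$.
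\end{lemma}

\begin{proof}
Let $A$ be large and let $1\ne g\in A$. Then $g$ fixes some vertex and moves another. As $\Gamma$ is connected, there are adjacent vertices $x_0$ and $x_1$ such that $g$ fixes $x_0$ and moves $x_1$. Since $d\ge2$, we can extend them to a non-backtracking walk $x_0,x_1,\ldots,x_{\ell+1}$. By Lemma~\ref{lem:depth}(ii), there is a path of length at most $\ell$ from $x_{\ell+1}$ to a vertex $y$ fixed by $g$.

Concatenate the walk and the path, and cancel any backtracking. At most $\ell$ edges of the walk are cancelled. We obtain a non-backtracking walk from $x_0$ to $y$ of length at most $2\ell+1$ which begins with $x_0,x_1$. Its image under $g$ has the same ends and a different first edge. In a forest there is at most one non-backtracking walk with given ends, so the union of these two walks contains a cycle. This union has at most $4\ell+2$ edges.
\end{proof}

\subsection{Proofs of main results}

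\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be as in Definition~\ref{def:N}. By Lemma~\ref{lem:sum}, we have $s\le m$ and $\ell\le m$.

(i) This follows from Lemma~\ref{lem:orbits}.

(ii) Every large member of $\At_v$ lies in $N\cap G_v=N_v$, and so belongs to $\At(N_v)$ by \eqref{eq:restrict}. By Theorem~\ref{thm:count},
\[c(G_v/N_v)=|\At_v\setminus\At(N_v)|\le s\le m.\]

(iii) Let $Y:=G_v^{[m+1]}$ and let $A\in\At(Y)$. Since $Y\trianglelefteq G_v$, we have $A\in\At_v$. Also $A\le G_u^{[1]}$ for every vertex $u$ with $\dist(u,v)\le m$. By Lemma~\ref{lem:edge}(i) and induction on the distance, $A\in\At_u$ for every such $u$. If $A$ were small, we would have $\dist(v,V\setminus S_A)\ge m+1>s$, contrary to Lemma~\ref{lem:depth}(i). Hence $A$ is large and $A\le N$. Thus $\At(Y)=\At(Y\cap N)$, and Theorem~\ref{thm:count} gives $c(Y/(Y\cap N))=0$. Therefore $YN/N$ is soluble.

(iv) Suppose that $N\ne1$, so that there is a large atom. By vertex-transitivity, one of its conjugates lies in $G_v$. This conjugate is a nontrivial subnormal subgroup of $G$ by Lemma~\ref{lem:subnormal}.

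(v) This follows from Lemma~\ref{lem:girth}.
\end{proof}

\begin{corollary}\label{cor:expanders}
For every $d\ge2$ and $\varepsilon>0$, there is a constant $C(d,\varepsilon)$ with the following property. If $\Gamma$ is a $G$-vertex-transitive graph of valency $d$ with $h(\Gamma)\ge\varepsilon$, then $G$ has a normal subgroup $N$ with orbits of size at most $C(d,\varepsilon)$ such that $G_v/N_v$ has a soluble normal subgroup of index at most $C(d,\varepsilon)$.
\end{corollary}

\begin{proof}
The graph is connected because $h(\Gamma)>0$. Let $N$ and $m$ be as in Theorem~\ref{thm:main}, so that $m\le d(d-1)/\varepsilon$. A ball of radius $r$ has at most $d^{r+1}$ vertices. By (i), the orbits of $N$ have size at most $d^{2m^2+1}$. By (iii), the image of $G_v^{[m+1]}$ in $G_v/N_v$ is a soluble normal subgroup, and its index is at most $(d^{m+2})!$.
\end{proof}

Recall that a permutation group is \emph{quasiprimitive} if all of its nontrivial normal subgroups are transitive.

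\begin{corollary}\label{cor:quasi}
Let $\Gamma$ be a $G$-vertex-transitive graph of valency $d\ge2$ with $h(\Gamma)\ge\varepsilon>0$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $G$ has a transitive minimal normal subgroup, as happens when $G$ is quasiprimitive on the vertices;
\item[\rm(b)] the girth of $\Gamma$ is greater than $4d(d-1)/\varepsilon+2$.
\end{itemize}
Then $G_v$ has at most $d(d-1)/\varepsilon$ nonabelian composition factors, and it has a soluble normal subgroup of index at most $C(d,\varepsilon)$.
\end{corollary}

\begin{proof}
It suffices to show that $N=1$. In case (b), this is Theorem~\ref{thm:main}(v). In case (a), let $M$ be a transitive minimal normal subgroup and let $A\le G_v$ be subnormal in $G$. By Theorem~\ref{thm:minimal}, $M$ normalises $A$, so it preserves the non-empty set of fixed vertices of $A$. Hence $A$ fixes every vertex and $A=1$. Now apply Theorem~\ref{thm:main}(iv).
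\end{proof}

We close with three examples that mark the limits of Theorem~\ref{thm:main}. The first shows that, under the hypothesis of (iv), the bound in (ii) is sharp up to a factor depending only on the valency.

\begin{example}\label{ex:cycle}
Let $r\ge3$ and let
\[G:=\operatorname{A}_6\wr\operatorname{C}_r=(L_0\times\cdots\times L_{r-1})\rtimes\langle x\rangle,\]
where $L_i=L_0^{x^i}\cong\operatorname{A}_6$. Choose $T_0\le L_0$ with $T_0\cong\operatorname{A}_5$, let $T_i:=T_0^{x^i}$ and let $X:=T_1\times\cdots\times T_{r-1}$. A subnormal subgroup of $G$ that lies in the base group is a product of some of the $L_i$. Hence $X$ contains no nontrivial subnormal subgroup of $G$.

Let $\Sigma:=\{x,x^{-1}\}\cup(L_0\setminus\{1\})$ and let $\Gamma:=\Cos(G,X,\Sigma)$. Since $|X:X\cap X^{x}|=60$ and $L_0$ centralises $X$, the valency of $\Gamma$ is $60+60+359=479$. Every element of $G$ is a product of at most $3r$ elements of $\Sigma$, so $h(\Gamma)\ge1/(6r)$ by Theorem~\ref{thm:diameter}. Therefore
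\[c(X)=r-1\ge\frac{1}{6h(\Gamma)}-1,\]
and $c(X)$ is unbounded as $r$ grows.
\end{example}

The second example shows that $N$ cannot be omitted.

\begin{example}\label{ex:lex}
Let $\Delta$ run through a family of vertex-transitive expanders. Let $\Gamma$ be obtained from $\Delta$ by replacing each vertex with five vertices and each edge with a copy of $K_{5,5}$. The eigenvalues of $\Gamma$ are $0$ and five times those of $\Delta$. By the equivalence of spectral and edge expansion~\cite{HLW}, the graphs $\Gamma$ form a family of expanders. The group $G:=\operatorname{A}_5\wr\Aut(\Delta)$ is vertex-transitive on $\Gamma$. If $\Delta$ has $k$ vertices, then $G_v$ has a normal subgroup isomorphic to $\operatorname{A}_5^{k-1}$, so $c(G_v)\ge k-1$.
\end{example}

The last example shows that expansion does not bound the number of abelian composition factors.

\begin{example}\label{ex:affine}
Let $k\ge4$, let $f_1,\ldots,f_k$ be the standard basis of $E:=\mathbb{F}_2^k$ and let $R:=\mathbb{Z}\langle a,b\rangle$ be the free associative ring. Let $a$ act on $E$ by $f_i\mapsto f_{i+1}$, with indices taken modulo $k$, and let $b$ act as the coordinate projection onto $\langle f_1\rangle$. This defines a surjective homomorphism from $R$ to the ring of $k\times k$ matrices over $\mathbb{F}_2$. Together with the map $R\to E$ given by $r\mapsto rf_1$, it induces a surjective homomorphism
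\[R^3\rtimes\EL_3(R)\longrightarrow G:=E^3\rtimes\SL(3k,2).\]
The group on the left is generated by the eighteen matrices $e_{ij}(1)$, $e_{ij}(a)$ and $e_{ij}(b)$, together with the translation by $(1,0,0)$. Let $\Sigma$ be the set of their images in $G$. It consists of nineteen involutions.

Let $W:=\langle f_2,\ldots,f_{\lfloor k/2\rfloor}\rangle$ and let $X:=W^3$, regarded as a group of translations. Since $\SL(3k,2)$ is irreducible on $E^3$, the subgroup $X$ is core-free. The six elements $e_{ij}(a)$ each map $X$ to a subgroup meeting $X$ with index $2$, and the other thirteen elements of $\Sigma$ normalise $X$. The nineteen double cosets are distinct, because their elements have different linear parts. Hence $\Gamma:=\Cos(G,X,\Sigma)$ has valency $25$. By Theorem~\ref{thm:T} and Lemma~\ref{lem:coset}, these graphs form a family of expanders as $k$ varies.

Every nontrivial normal subgroup of $G$ contains $E^3$, and so has orbits of size at least $|E^3:X|\ge2^{3k/2}$. Thus a normal subgroup with orbits of bounded size is trivial once $k$ is large. Nevertheless, the vertex-stabiliser $X$ has order $2^{3(\lfloor k/2\rfloor-1)}$, which is unbounded.
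\end{example}

\begin{thebibliography}{99}

\bibitem{BS}
L.~Babai and M.~Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} \textbf{1} (1992), 1--11.

\bibitem{vanBon}
J.~van Bon, Thompson--Wielandt-like theorems revisited, \emph{Bull. London Math. Soc.} \textbf{35} (2003), 30--36.

\bibitem{CPSS}
P.~J. Cameron, C.~E. Praeger, J.~Saxl and G.~M. Seitz, On the Sims conjecture and distance transitive graphs, \emph{Bull. London Math. Soc.} \textbf{15} (1983), 499--506.

\bibitem{EJ}
M.~Ershov and A.~Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} \textbf{179} (2010), 303--347.

\bibitem{FT}
W.~Feit and J.~G. Thompson, Solvability of groups of odd order, \emph{Pacific J. Math.} \textbf{13} (1963), 775--1029.

\bibitem{HLW}
S.~Hoory, N.~Linial and A.~Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} \textbf{43} (2006), 439--561.

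\bibitem{Isaacs}
I.~M. Isaacs, \emph{Finite group theory}, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.

\bibitem{Kassabov}
M.~Kassabov, Universal lattices and unbounded rank expanders, \emph{Invent. Math.} \textbf{170} (2007), 297--326.

\bibitem{LeBoudec}
A.~Le Boudec, Free abelian quotients of commensurators, arXiv:2609.35323, 2026.

\bibitem{LLR}
N.~Linial, E.~London and Y.~Rabinovich, The geometry of graphs and some of its algorithmic applications, \emph{Combinatorica} \textbf{15} (1995), 215--245.

\bibitem{PSV}
P.~Poto\v{c}nik, P.~Spiga and G.~Verret, On graph-restrictive permutation groups, \emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 820--831.

\bibitem{PPSS}
C.~E. Praeger, L.~Pyber, P.~Spiga and E.~Szab\'o, Graphs with automorphism groups admitting composition factors of bounded rank, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 2307--2318.

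\bibitem{PX}
C.~E. Praeger and M.-Y. Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} \textbf{10} (1989), 91--102.

\bibitem{Robinson}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, second edition, Springer, 1996.

\bibitem{Shepherd}
S.~Shepherd, Common overlattices in trees and trees with fins, arXiv:2602.14646, 2026.

\bibitem{Spiga}
P.~Spiga, Two local conditions on the vertex stabiliser of arc-transitive graphs and their effect on the Sylow subgroups, \emph{J. Group Theory} \textbf{15} (2012), 23--35.

\bibitem{Thompson}
J.~G. Thompson, Bounds for orders of maximal subgroups, \emph{J. Algebra} \textbf{14} (1970), 135--138.

\bibitem{W39}
H.~Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, \emph{Math. Z.} \textbf{45} (1939), 209--244.

\bibitem{W74}
H.~Wielandt, Kriterien f\"ur Subnormalit\"at in endlichen Gruppen, \emph{Math. Z.} \textbf{138} (1974), 199--203.

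\end{thebibliography}

\end{document}
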